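\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\xb}{\mathbf{X}}
\newcommand{\aq}{/\!\!/}
\newcommand{\SL}{\mathrm{SL}(m,\C)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{commnt}[theorem]{Comment}
\newtheorem{definition}[theorem]{Definition}

\title[Poisson Geometry of $\SL$-Character Varieties]{Poisson Geometry of $\SL$-Character Varieties Relative to an Arbitrary Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M35, 53D30; Secondary 16R30}

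\begin{document}

\begin{abstract}
The $\SL$-character variety of a compact oriented surface is a Poisson variety, and the traces of words of length at most $m^2$ are affine coordinates on it. We give a closed formula for the Poisson bi-vector in these coordinates, for every $m$ and every surface, with or without boundary. Its coefficients are explicit finite sums of characters of symmetric groups. For surfaces with boundary we carry the formula over to a minimal system of coordinates. Finally, we prove that in genus at least $2m+1$ no bi-vector representing the bracket in minimal coordinates satisfies the Jacobi identity on the ambient space. This is in contrast with Lawton's two bi-vectors for $\mathrm{SL}(3,\C)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact, connected, oriented surface, and let $\X$ be the variety of characters of representations $\pi_1(\Sigma)\to\SL$, where $m\geq2$. Goldman's formula expresses the Poisson bracket of two trace functions on $\X$ through traces of longer curves. To write down the Poisson bi-vector one needs more: a finite set of generators of $\C[\X]$, and the bracket of each pair as a polynomial in that same set. We solve this problem in closed form for all $m$ and all $\Sigma$.

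We first recall what is known. The bracket formula is due to Goldman \cite{G1} for closed surfaces and to Lawton \cite{L1} for surfaces with boundary. For $m=2$ and Euler characteristic $-1$ or $-2$, the bi-vectors of surfaces with boundary are in \cite{G2}. The main theorems of \cite{L1} give the bi-vector for $m=3$ when $\Sigma$ is a three-holed sphere or a one-holed torus. Biswas, Hurtubise, Jeffrey and Lawton \cite{BHJL} gave an algorithm for $m=2$ and used it to treat the five-holed sphere. Recently Kim, L\^e and Yu \cite{KLY} gave an algorithm that presents the skein algebras quantizing $\C[\X]$, for $m=2,3$ and any given surface. In another direction, there are uniform formulas for the bracket on the representation variety \cite{FR,MT2} and on cluster charts \cite{FG}, and a reduction of the calculation to small subsurfaces \cite{BR}. These do not produce polynomials in generators of $\C[\X]$. For general $m$, Razmyslov's proof \cite{R} that words of length at most $m^2$ suffice can be turned into a recursion which shortens traces one step at a time. To our knowledge, no closed formula covering all surfaces was available for any $m\geq3$.

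The plan is as follows. Section \ref{sec:char} fixes notation and recalls the invariant theory we use. In Section \ref{sec:words} we write Goldman's formula in terms of words. Section \ref{sec:long} contains the main new tool, a formula which expresses any trace through short traces in a single step. The bi-vector is given in Section \ref{sec:main} (Theorem \ref{main}) and is transferred to minimal coordinates in Section \ref{sec:min} (Theorem \ref{minimal}). In Section \ref{sec:jacobi} we show that one feature of the bi-vectors of \cite{L1}, the Jacobi identity on the whole ambient space, cannot be retained (Theorem \ref{nojacobi}).

Specifically, let $t_u$ be the trace of the word $u$. We show that the bi-vector is
$$\af=\frac12\sum_{|u|,|v|\leq m^2}\af_{u,v}\,\frac{\partial}{\partial t_u}\wedge\frac{\partial}{\partial t_v},$$
where
$$\af_{u,v}=\sum_{i=1}^{|u|}\sum_{j=1}^{|v|}\epsilon_{ij}\bigg(\sum_{\tau\in S_{|u|+|v|}}c(\tau)\,\varphi(\sigma_{ij}^{-1}\tau)\,t_{uv,\tau}-\frac1m\,t_ut_v\bigg).$$
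Here $t_{uv,\tau}$ is the product of the traces spelled by the cycles of $\tau$, and $\sigma_{ij}$ is the cycle which reads $u$ from its $i^{\text{th}}$ letter and then $v$ from its $j^{\text{th}}$. The surface enters only through the numbers $\epsilon_{ij}$ of \eqref{eps}. The class functions $\varphi$ and $c$ are given by \eqref{phi} and \eqref{cshort}. Since $c(\tau)=0$ whenever $\tau$ has a cycle longer than $m^2$, only coordinates occur. No knowledge of the ideal of $\X$ is required.

\section{Character Varieties \& Trace Identities}\label{sec:char}

\subsection{Words on a Surface}
Write $\Sigma=\Sigma_{n,g}$ for the surface of genus $g$ with $n\geq 0$ boundary components. Let $\G=\SL$ and $\X=\mathrm{Hom}(\pi_1(\Sigma),\G)\aq\G$.

Choose a disk $D\subset\Sigma$ and $r$ disjoint bands in $\Sigma$ attached to $D$, whose oriented cores generate $\pi_1(\Sigma)$. We call the bands \emph{letters}. The inverse of a letter may be made into a further letter by adding a parallel band with the opposite orientation. A \emph{word} is a non-empty string of letters, and $|w|$ is its length.

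Let $\T$ be the polynomial ring with one variable $t_w$ for each word, up to cyclic rotation. For $w=a_1\cdots a_N$ and $\tau$ in the symmetric group $S_N$, put
$$t_{w,\tau}=\prod_{(i_1\,i_2\,\cdots\,i_k)}t_{a_{i_1}a_{i_2}\cdots a_{i_k}},$$
the product being over the cycles of $\tau$, fixed points included. The number of cycles is denoted $\cyc(\tau)$.

\subsection{The Fundamental Theorems}
Let $\A$ be the ring of conjugation invariant polynomials in $r$ generic $m\times m$ matrices $\xb_a$, one for each letter. Procesi \cite{P} and Razmyslov \cite{R} proved that the map
$$\T\to\A,\qquad t_{a_1\cdots a_N}\mapsto\tr(\xb_{a_1}\cdots\xb_{a_N}),$$
is surjective, and that its kernel is the ideal generated by the polynomials
\begin{equation}\label{fund}
F(u_0,\dots,u_m)=\sum_{\tau\in S_{m+1}}(-1)^{\cyc(\tau)-1}\prod_{(i_1\,\cdots\,i_k)}t_{u_{i_1}\cdots u_{i_k}},
\end{equation}
where $u_0,\dots,u_m$ are words. The representation variety is closed in the space of $r$-tuples of matrices, and $\G$ is reductive. So $\A\to\C[\X]$ is surjective too. We keep the name $t_w$ for the images of $t_w$.

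We also use Schur--Weyl duality in the following form. For a vector space $W$, the kernel of $\C[S_N]\to\mathrm{End}(W^{\otimes N})$ is the sum of the simple two-sided ideals indexed by the partitions $\lambda$ of $N$ with $\ell(\lambda)>\dim W$. Here $\ell(\lambda)$ is the number of parts. The irreducible character indexed by $\lambda$ is written $\chi^\lambda$.

Let $V=\C^m$, and let $\varrho(\tau)\in\mathrm{End}(V^{\otimes N})$ move the $i^{\text{th}}$ factor to position $\tau(i)$. The image of $t_{w,\tau}$ in $\A$ is
\begin{equation}\label{schur}
\tr\big(\varrho(\tau)^{T}\circ(\xb_{a_1}\otimes\cdots\otimes\xb_{a_N})\big).
\end{equation}
Hence each linear relation among the $\varrho(\tau)$ holds among the $t_{w,\tau}$ in $\A$.

\section{Goldman's Bracket on Words}\label{sec:words}

For loops $\alpha,\beta$ in general position, the bracket on $\C[\X]$ is
\begin{equation}\label{goldman}
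\{t_\alpha,t_\beta\}=\sum_{x\in\alpha\cap\beta}\epsilon(x,\alpha,\beta)\Big(t_{\alpha_x\beta_x}-\frac1m\,t_\alpha t_\beta\Big).
\end{equation}
Here $\epsilon(x,\alpha,\beta)$ is the sign of the intersection, and $\alpha_x,\beta_x$ are the loops based at $x$. See \cite{G1} for closed surfaces, \cite{S} for the closed torus, and \cite{L1} for surfaces with boundary.

Each letter $a$ has an end $a^+$ at which it leaves $D$ and an end $a^-$ at which it returns. Order the points of $\partial D$ counterclockwise, starting between two ends. For two points, or two ends, $h$ and $k$, let $s(h,k)$ be $1$, $0$ or $-1$ according as $h<k$, $h=k$ or $h>k$. For words $u=a_1\cdots a_p$ and $v=b_1\cdots b_q$, with indices read cyclically, define
\begin{equation}\label{eps}
\epsilon_{ij}=\tfrac12\Big(s(a_i^+,b_j^+)-s(a_i^+,b_{j-1}^-)-s(a_{i-1}^-,b_j^+)+s(a_{i-1}^-,b_{j-1}^-)\Big).
\end{equation}
Let $u_{(i)}=a_i\cdots a_pa_1\cdots a_{i-1}$, and define $v_{(j)}$ likewise. The next lemma is a form of the Fock--Rosly formula \cite{FR}. We prove it in order to fix the signs.

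\begin{lemma}\label{words}
In $\C[\X]$ we have $\{t_u,t_v\}=\sum_{i,j}\epsilon_{ij}\big(t_{u_{(i)}v_{(j)}}-\frac1m t_ut_v\big)$.
\end{lemma}

\begin{proof}
Draw $u$ and $v$ with disjoint parallel strands in the bands and with straight chords in $D$. The $i^{\text{th}}$ chord of $u$ runs from $a_{i-1}^-$ to $a_i^+$. The loops meet only in $D$. If the $i^{\text{th}}$ chord of $u$ crosses the $j^{\text{th}}$ chord of $v$, the product loop at the crossing is $u_{(i)}v_{(j)}$.

Consider chords from $h$ to $k$ and from $h'$ to $k'$, with four distinct endpoints. The function $\frac12(s(k,\cdot)-s(h,\cdot))$ equals $-s(h,k)$ between $h$ and $k$, and is $0$ on the rest of $\partial D\setminus\{h,k\}$. So the intersection number of the chords is
$$\tfrac12\big(s(k,k')-s(k,h')-s(h,k')+s(h,h')\big).$$

Make the drawing twice. In the first, the strands of $u$ lie to the left of those of $v$ in every band, and in the second they lie to the right. If an endpoint of $u$ and an endpoint of $v$ lie on different ends, their order is the order of those ends in both drawings. If they lie on the same end, their order is opposite in the two drawings. Thus $\epsilon_{ij}$ is the average of the two intersection numbers. Averaging \eqref{goldman} over the two drawings proves the lemma.
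\end{proof}

\begin{commnt}
For the one-holed torus, take the ends in the order $x^+,y^+,x^-,y^-$. The lemma gives $\{t_x,t_y\}=t_{xy}-\frac1mt_xt_y$. For the three-holed sphere, add the inverse letters $\bar x,\bar y$ and take the order $x^+,\bar x^-,\bar x^+,x^-,y^+,\bar y^-,\bar y^+,y^-$. The lemma gives $\{t_{x\bar y},t_{\bar xy}\}=t_{x\bar y\bar xy}-t_{\bar yxy\bar x}$. For $m=3$ these are the coefficients $\af_{1,2}$ and $\af_{4,-4}$ of \cite{L1}.
\end{commnt}

\section{A Closed Formula for Long Traces}\label{sec:long}

In Lemma \ref{words} the lengths of words add. We now undo this growth.

\begin{definition}
Define class functions $\varphi$ and $c$ on $S_N$ by
\begin{align}
\varphi(\tau)&=\frac1{N!}\sum_{\ell(\lambda)\leq m}\chi^\lambda(1)\,\chi^\lambda(\tau),\label{phi}\\
c(\tau)&=\sum_{k\geq1}\ \sum_{(B_1,\dots,B_k)}(-1)^{k+\cyc(\tau)}.\label{clong}
\end{align}
The inner sum in \eqref{clong} is over the ordered partitions of $\{1,\dots,N\}$ into $k$ non-empty $\tau$-invariant sets, each having at most $m^2$ elements.
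\end{definition}

If $\tau$ has a cycle longer than $m^2$ there is no such partition, and so $c(\tau)=0$.

\begin{prop}\label{reduction}
For every word $w$ of length $N$ and every $\sigma\in S_N$, the following holds in $\A$:
\begin{equation}\label{red}
t_{w,\sigma}=\sum_{\tau\in S_N}c(\tau)\,\varphi(\sigma^{-1}\tau)\,t_{w,\tau}.
\end{equation}
The right side involves only traces of words of length at most $m^2$.
\end{prop}

The proof rests on the first part of the following lemma. The second part simplifies $c$ in the range needed for brackets.

\begin{lemma}\label{classfn}
\begin{enumerate}
\item The function $c-1$ is a linear combination of characters $\chi^\lambda$ with $\ell(\lambda)>m^2$.
\item If $N\leq2m^2+1$ and $\tau$ has cycle lengths $l_1,l_2,\dots$, then
\begin{equation}\label{cshort}
c(\tau)=2-\sum_{k=0}^{m^2}\,[z^k]\prod_i\big(2-z^{l_i}\big),
\end{equation}
where $[z^k]$ extracts the coefficient of $z^k$.
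\end{enumerate}
\end{lemma}

We first deduce the proposition, and then prove the lemma.

\begin{proof}[Proof of Proposition \ref{reduction}]
By Lemma \ref{classfn}, the element $\sum_\tau(c(\tau)-1)\tau$ is a combination of central idempotents indexed by partitions with more than $m^2$ parts. Since $\dim(V\otimes V)=m^2$, it acts as zero on $(V\otimes V)^{\otimes N}=V^{\otimes N}\otimes V^{\otimes N}$. That is,
\begin{equation}\label{square}
\sum_\tau c(\tau)\,\varrho(\tau)\otimes\varrho(\tau)=\sum_\tau\varrho(\tau)\otimes\varrho(\tau).
\end{equation}

The linear form $\tau\mapsto\varphi(\sigma^{-1}\tau)$ on $\C[S_N]$ is a sum of matrix coefficients of representations with $\ell(\lambda)\leq m$. It therefore vanishes on $\ker\varrho$ and descends to $\varrho(\C[S_N])$. Applying it to the first tensor factor of \eqref{square} gives
$$\sum_\tau c(\tau)\,\varphi(\sigma^{-1}\tau)\,\varrho(\tau)=\sum_\tau\varphi(\sigma^{-1}\tau)\,\varrho(\tau)=\varrho(\sigma)\,\varrho\Big(\sum_\pi\varphi(\pi)\pi\Big).$$
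The element $\sum_\pi\varphi(\pi)\pi$ is the sum of the central idempotents with $\ell(\lambda)\leq m$, so it acts as the identity on $V^{\otimes N}$. The right side is thus $\varrho(\sigma)$, and \eqref{red} follows from \eqref{schur}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{classfn}]
We use the characteristic map $\ch$ from class functions to symmetric functions \cite[I.7]{Mac}. It sends $\chi^\lambda$ to the Schur function $s_\lambda$. On $S_k$ it sends the constant $1$ to the complete function $h_k$, and it sends $(-1)^{\cyc}$ to $(-1)^ke_k$, where $e_k$ is the elementary function. For class functions $f$ on $S_k$ and $f'$ on $S_{N-k}$, the product $\ch(f)\ch(f')$ corresponds to the induced function
$$\tau\mapsto\sum_B f(\tau|_B)\,f'(\tau|_{B^c}),$$
where $B$ runs over the $\tau$-invariant sets of size $k$.

Put $E=\sum_{k=0}^{m^2}(-1)^ke_k$ and $H=\sum_{k\geq0}h_k$. Then \eqref{clong} says that $\ch(c)$ is the degree $N$ part of $\sum_{k}(-1)^k(E-1)^k=1/E$. In $m^2$ variables $EH=1$, so $\ch(c)-h_N$ vanishes in $m^2$ variables. A symmetric function with this property is a combination of the $s_\lambda$ with $\ell(\lambda)>m^2$. This proves (1).

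The series $1-EH$ begins in degree $m^2+1$, and
$$E\,(2H-EH^2)=1-(1-EH)^2.$$
So $1/E$ and $2H-EH^2$ agree in degrees up to $2m^2+1$. Since $H^2$ corresponds to $2^{\cyc}$, in this range
$$c(\tau)=2-\sum_{|B|\leq m^2}(-1)^{\cyc(\tau|_B)}\,2^{\cyc(\tau|_{B^c})},$$
with $B$ invariant and possibly empty. This is \eqref{cshort}.
\end{proof}

We write $R_w\in\T$ for the right side of \eqref{red} with $\sigma=(1\,2\,\cdots\,N)$. Thus $t_w=R_w$ in $\A$. Because $c$ and $\varphi$ are class functions, relabelling the positions shows that for any $N$-cycle $\sigma$ the right side of \eqref{red} is $R_{w'}$, where $w'$ is the word spelled by $\sigma$. In particular, $R_w$ depends only on the cyclic word $w$.

\begin{commnt}
For $N=m^2+1$ we have $c=1+(-1)^{\cyc}$, and \eqref{red} is an explicit form of Razmyslov's parity argument \cite{R}. For instance, if $m=2$ and $N=5$, then
$$R_w=\frac1{30}\Big(7\sum_{\pi\in(2,1,1,1)}t_{w,\sigma\pi}-2\sum_{\pi\in(4,1)}t_{w,\sigma\pi}+\sum_{\pi\in(3,2)}t_{w,\sigma\pi}\Big),$$
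the sums being over the indicated conjugacy classes. For larger $N$, parity removes only the $N$-cycles. The passage to $V\otimes V$ is what removes all long cycles at once.
\end{commnt}

\section{Poisson Structure of an Arbitrary Surface}\label{sec:main}

For words $u,v$ of lengths $p,q$, let $\sigma_{ij}\in S_{p+q}$ be the cycle
$$(i,\dots,p,\,1,\dots,i-1,\ p+j,\dots,p+q,\,p+1,\dots,p+j-1).$$

\begin{theorem}\label{main}
Let $m\geq2$ and let $\Sigma$ be any compact, connected, oriented surface. The functions $t_u$, where $u$ runs over the cyclic words with $|u|\leq m^2$, generate $\C[\X]$. In these coordinates the Poisson bi-vector is
$$\af=\frac12\sum_{u,v}\af_{u,v}\,\frac{\partial}{\partial t_u}\wedge\frac{\partial}{\partial t_v},$$
where $\af_{u,v}=\{t_u,t_v\}$ is the following polynomial in the coordinates:
\begin{equation}\label{bivector}
\af_{u,v}=\sum_{i=1}^{p}\sum_{j=1}^{q}\epsilon_{ij}\bigg(\sum_{\tau\in S_{p+q}}c(\tau)\,\varphi(\sigma_{ij}^{-1}\tau)\,t_{uv,\tau}-\frac1m\,t_ut_v\bigg).
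\end{equation}
The numbers $\epsilon_{ij}$, $\varphi$ and $c$ are given by \eqref{eps}, \eqref{phi} and \eqref{cshort}.
\end{theorem}

In \cite{L1} each bi-vector is generated from a few coefficients by symmetries. The following is the general form of that phenomenon.

\begin{corollary}\label{symm}
For each $m$ there are finitely many polynomials from which all the $\af_{u,v}$, for all surfaces, are obtained by renaming letters. A homeomorphism of $\Sigma$ which preserves $D$ and permutes the oriented bands permutes the coordinates. It sends the polynomial bi-vector $\af$ to $\af$ if it preserves orientation, and to $-\af$ otherwise.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{symm}]
The traces generate $\C[\X]$, so by Proposition \ref{reduction} those of length at most $m^2$ do. We have $t_{u_{(i)}v_{(j)}}=t_{uv,\sigma_{ij}}$. Substituting \eqref{red} into Lemma \ref{words} gives \eqref{bivector}, and \eqref{cshort} applies because $p+q\leq2m^2$. The inner sum in \eqref{bivector} is $R_{u_{(i)}v_{(j)}}=R_{v_{(j)}u_{(i)}}$, while exchanging $(u,i)$ with $(v,j)$ negates \eqref{eps}. So $\af_{v,u}=-\af_{u,v}$ as polynomials.

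The polynomial $\af_{u,v}$ involves at most $2m^2$ letters, and depends on $\Sigma$ only through the order of their ends. This gives the finiteness. A homeomorphism as in the statement either preserves or exchanges the two drawings in the proof of Lemma \ref{words}. So it multiplies each $\epsilon_{ij}$ by its orientation sign.
\end{proof}

The same polynomials serve for other classical groups.

\begin{corollary}\label{classical}
Assume that each letter has an inverse letter, and write $\bar w$ for the inverse word of $w$. Use the trace form on the Lie algebra. For $\mathrm{GL}(m,\C)$, the bi-vector in the coordinates $t_u$, $|u|\leq m^2$, has coefficients $\sum_{i,j}\epsilon_{ij}R_{u_{(i)}v_{(j)}}$. For $\mathrm{Sp}(m,\C)$ with $m$ even and $\mathrm{SO}(m,\C)$ with $m$ odd, it has coefficients
$$\frac12\sum_{i,j}\epsilon_{ij}\Big(R_{u_{(i)}v_{(j)}}-R_{u_{(i)}\overline{v_{(j)}}}\Big).$$
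\end{corollary}

\begin{proof}
For these groups the invariants are generated by traces of words in the matrices and their inverses \cite{P}. By \cite{G1} (see \cite{L1,BHJL} for surfaces with boundary), the term in parentheses in \eqref{goldman} becomes $t_{\alpha_x\beta_x}$ for the general linear group, and $\frac12(t_{\alpha_x\beta_x}-t_{\alpha_x\beta_x^{-1}})$ for the other two. The proof of Lemma \ref{words} is unchanged, and $t_w=R_w$ holds for all $m\times m$ matrices.
\end{proof}

\begin{commnt}
Proposition \ref{reduction} holds for words of any length. When inverse letters are present, it therefore also gives closed formulas for the boundary Casimirs and for the action of any automorphism of $\pi_1(\Sigma)$ on the coordinates.
\end{commnt}

\section{Poisson Structure in Minimal Coordinates}\label{sec:min}

The coordinates of Theorem \ref{main} are redundant. For $m\geq3$, words of length at most $m^2-2$ already generate \cite{Goel}, and for $m=3$ a minimal system is given in \cite{L2}. We now remove all redundancy, by a substitution which depends only on $m$. In this section and the next, $\Sigma$ has non-empty boundary and the $r=2g+n-1$ letters form a free basis of $\pi_1(\Sigma)$.

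\subsection{A Universal Substitution}
Let $L_k\subset\T$ be the span of the $t_w$ with $|w|=k$. Define a linear map $\Psi:L_k\to\T$ by
$$\Psi(t_w)=\sum F(u_0,\dots,u_m),$$
where the sum is over the $\binom{k}{m+1}$ ways to cut the cyclic word $w$ into $m+1$ non-empty arcs. Let $\Delta:L_k\to L_k$ be the linear part of $\Psi$. Both maps are zero if $k\leq m$.

Cyclic words using each of $k$ formal letters once are the $k$-cycles in $S_k$. On their span, $\Delta$ has the integer matrix
$$\Delta_k(\sigma,\sigma')=\binom{\#\{i\ |\ \sigma(i)=\sigma'(i)\}}{k-m-1}.$$
Indeed, a cutting retains $k-m-1$ of the adjacencies of $\sigma$, and the linear part of $F$ is the sum of all cycles containing the retained adjacencies.

Let $f_k(z)$ be the characteristic polynomial of $\Delta_k$ with all factors of $z$ removed, scaled so that $f_k(0)=1$. Put $\gamma_k(z)=(1-f_k(z))^2/z\in\mathbb{Q}[z]$. Define a ring endomorphism $\kappa$ of $\T$ by
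$$\kappa(t_w)=t_w-\Psi\big(\gamma_k(\Delta)\,t_w\big),\qquad k=|w|,$$
and let
$$M=\bigoplus_{k\leq m^2}f_k(\Delta)L_k.$$

The space $M$ contains $t_{a},t_{a^2},\dots,t_{a^m}$ for each letter $a$. By Newton's identities, the equation $\det\xb_a=1$ expresses $t_{a^m}$ as a polynomial in $t_a,\dots,t_{a^{m-1}}$. Let $\eta$ be the substitution of these polynomials for the $t_{a^m}$. Complete the $r$ elements $t_{a^m}$ to a multihomogeneous basis of $M$ by elements $\mu_1,\dots,\mu_d$. Finally, extend $(t_u,t_v)\mapsto\af_{u,v}$ to a bilinear map $\af(\cdot,\cdot)$.

\subsection{The Bi-Vector}

\begin{theorem}\label{minimal}
The functions $\mu_1,\dots,\mu_d$ generate $\C[\X]$. Their number $d$ is the dimension of the Zariski tangent space of $\X$ at the trivial character, so no smaller set generates. In these coordinates the bi-vector has coefficients
$$\{\mu_i,\mu_j\}=\eta\,\kappa^{m^2}\big(\af(\mu_i,\mu_j)\big)\in\C[\mu_1,\dots,\mu_d].$$
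\end{theorem}

\begin{proof}
By the description above, $\Delta_k=\sum\mathbf{v}\mathbf{v}^T$, where $\mathbf v$ runs over the linear parts of the multilinear $F(u_0,\dots,u_m)$ of degree $k$. These vectors are real. Hence $\Delta_k$ is diagonalizable, and its image is their span.

Substituting letters for the formal letters commutes with $\Delta$, and it produces every $t_w$ and every $F(u_0,\dots,u_m)$ of degree $k$. So $\Delta$ is diagonalizable on $L_k$, its eigenvalues are among those of $\Delta_k$, and $\Delta L_k$ is the span of the linear parts of the relations \eqref{fund} of degree $k$. Consequently $f_k(\Delta)$ is the projection of $L_k$ onto $\ker\Delta$, and $\ker\Delta$ maps isomorphically onto the degree $k$ part of $\A_+/\A_+^2$. That part is zero for $k>m^2$, by Proposition \ref{reduction}. Thus $M$ is a minimal generating space for $\A$.

Since $\Psi$ takes values in the kernel of $\T\to\A$, the map $\kappa$ does not change the image of an element in $\A$. Since $\gamma_k(0)=0$, it fixes $M$. Since $z\gamma_k(z)=1$ at each non-zero eigenvalue, the linear part of $\kappa(t_w)$ is $f_k(\Delta)t_w$. The remaining terms are products of shorter traces. By induction on $k\leq m^2$, the element $\kappa^k(t_w)$ lies in the subring generated by $M$ whenever $|w|\leq k$. Together with Theorem \ref{main}, this proves that the $\mu_i$ generate and gives the formula for their brackets.

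Let $\A_0$ be the invariant ring of $r$ traceless matrices. Then $\A=\A_0\otimes\C[t_a]$, with $r$ variables $t_a$, so $\A_0$ is minimally generated by $\dim M-r=d$ elements. The exponential map identifies the completion of $\A_0$ at the origin with the completed local ring of $\X$ at the trivial character. The tangent space there thus has dimension $d$.
\end{proof}

\begin{commnt}
For $m=3$ and $r=2$ we have $d=9$, the number of coordinates in \cite{L1}. Theorem \ref{minimal} is less explicit than Theorem \ref{main}: it involves the polynomials $f_k$ for $m<k\leq m^2$, for which we have no product formula. They are, however, the same for all surfaces.
\end{commnt}

\section{The Jacobi Identity off the Variety}\label{sec:jacobi}

The bi-vectors of Theorems \ref{main} and \ref{minimal} satisfy the Jacobi identity modulo the ideal of $\X$. The two bi-vectors of \cite{L1} do better, since they are Poisson structures on all of $\C^9$. For the three-holed sphere, the bracket is the Jacobian bracket of the defining equation in three of the variables. For the one-holed torus, it involves only eight algebraically independent coordinates.

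One may ask whether our coefficients can always be corrected by elements of the ideal so that the same holds. For certain quotient singularities such questions have negative answers \cite{E,Mc}. We show that the answer is negative here too, for every $m$.

\begin{theorem}\label{nojacobi}
Let $m\geq2$, $n\geq1$ and $g\geq2m+1$, and let $\X\subset\C^d$ be any closed embedding with $d$ minimal. Then there is no Poisson bracket on $\C^d$ for which restriction to $\X$ is a Poisson map. There is none even on the formal neighborhood of the trivial character in $\C^d$.
\end{theorem}

\subsection{A Graded Model}
Name the $r$ generic matrices $x_1,y_1,\dots,x_g,y_g$ and $z_1,\dots,z_{n-1}$. Give the $x_a$ and $y_a$ weight $1$, and the $z_j$ weight $2$. Using the trace form, give each pair $(x_a,y_a)$ the constant symplectic bracket and each $z_j$ the Lie--Poisson bracket. This makes $\A$ a Poisson algebra whose bracket has weight $-2$, and $\A=\A_0\otimes\C[t_a]$ as Poisson algebras. On traces of words this is the necklace bracket. Hats will denote completions at the origin.

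We use the formality of the Goldman Lie algebra, due to Kawazumi--Kuno and Massuyeau--Turaev. See \cite{KK,MT1} for $n=1$, and \cite{AKKN} for the general case. It provides a homomorphism $\theta$ from $\pi_1(\Sigma)$ to the exponentials of Lie series in the $x_a,y_a,z_j$ with two properties. First, the standard generators go to exponentials of the corresponding variables, up to terms of higher weight. Second, with suitable signs in the brackets above, the induced map from free homotopy classes to cyclic words carries the Goldman Lie bracket $\sum\epsilon(x,\alpha,\beta)\,\alpha_x\beta_x$ to the necklace bracket.

Evaluating $\theta$ on traceless matrices identifies the completed local ring of $\X$ at the trivial character with $\widehat\A_0$. This identification is Poisson. Indeed, on arbitrary matrices $\tr\,\theta(\alpha)$ is its value on the traceless parts multiplied by $\exp l_\alpha$, where $l_\alpha$ is linear in the scalar parts. The bracket $\{l_\alpha,l_\beta\}$ is $\frac1m$ times the algebraic intersection number of $\alpha$ and $\beta$. Removing this contribution from the necklace bracket leaves exactly \eqref{goldman}.

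Let $\Pp$ be the symmetric algebra on $M$, and let $I$ be the kernel of $\Pp\to\A$. Then $I\subset\Pp_+^2$. Both $M$ and $I$ are stable under linear substitutions of the $r$ matrices, since $\Delta$ commutes with them. Let $\nu$ be the least degree of a non-zero homogeneous element of $I$.

\begin{lemma}\label{nu}
If $g\geq 2m+1$, then $5\leq\nu\leq2m+1$. The ideal $I$ is zero in weights below $\nu$, and it contains a non-zero element which is multilinear in $x_1,\dots,x_\nu$.
\end{lemma}

We postpone the proof of the lemma to the end of the section.

\subsection{Proof of the Theorem}
Suppose that a formal extension exists. By Theorem \ref{minimal}, the completed local ring of $\C^d$ is a minimal power series presentation of $\widehat\A_0$. Such presentations are unique up to isomorphism. Adjoining the variables $t_a$, we obtain a Poisson bracket $\{\,,\}'$ on $\widehat\Pp$ for which $\widehat\Pp\to\widehat\A$ is Poisson.

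We identify $\Pp$ with $\A$ in weights below $\nu$. If $f,h\in\Pp$ have weights $k,l$, then each component of $\{f,h\}'$ of weight other than $k+l-2$ lies in $I$, and so has weight at least $\nu$. It follows that
\begin{equation}\label{raise}
\{\widehat I,h\}'\ \text{ has no component of weight $\leq\nu$, if $h$ has weight $\geq3$.}
\end{equation}
To see this, write an element of $I$ as a sum of products $f_1f_2$, where $f_1,f_2$ have positive weights $k_1,k_2$ and $k_1+k_2\geq\nu$. All components of $f_1\{f_2,h\}'$ have weight at least $k_1+\min(k_2+1,\nu)>\nu$. The same holds for $f_2\{f_1,h\}'$.

For distinct $a,b\leq\nu$, let $h_{ab}=\pm\tr(y_ax_ax_b)$. Choose the sign so that, on invariants of the $x$'s, the operator $D_{ab}=\{h_{ab},\cdot\}$ of $\A$ is the derivation with $x_a\mapsto x_ax_b$ and $x_e\mapsto0$ for $e\neq a$. For $f$ of weight $\nu-1$, let $\delta_{ab}f\in\Pp$ be the weight $\nu$ component of $\{h_{ab},f\}'$. These maps have two properties.

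\begin{enumerate}
\item If $f_1,f_2$ have positive weights adding up to $\nu-1$, then
$$\delta_{ab}(f_1f_2)=(D_{ab}f_1)f_2+f_1(D_{ab}f_2)\quad\text{in }\Pp.$$
This is the Leibniz rule, since $\Pp_+I$ lies in weights above $\nu$.

\item If $a,b,a',b'$ are distinct and $f$ has weight $\nu-2$, then
$$\delta_{ab}D_{a'b'}f=\delta_{a'b'}D_{ab}f.$$
This is the weight $\nu$ part of the Jacobi identity for $h_{ab},h_{a'b'},f$. Indeed, modulo $\widehat I$ the inner brackets $\{h_{a'b'},f\}'$, $\{h_{ab},f\}'$ and $\{h_{ab},h_{a'b'}\}'$ equal $D_{a'b'}f$, $D_{ab}f$ and $0$. The error terms contribute nothing, by \eqref{raise} and because $\nu-2\geq3$.
\end{enumerate}

We now lift the multilinear trace monomials to $\Pp$. For $\tau\in S_\nu$, write $t_\tau=t_{x_1\cdots x_\nu,\tau}\in\T$. If $\tau(a)=b\neq a$, let $t_{\tau/b}$ be obtained from $t_\tau$ by deleting the letter $x_b$. Regard it as an element of $\A$ of weight $\nu-1$, and hence of $\Pp$. We claim that there are elements $\Lambda(t_\tau)\in\Pp$ with
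\begin{equation}\label{lift}
\Lambda(t_\tau)=\delta_{ab}\,t_{\tau/b}\qquad\text{whenever }\tau(a)=b\neq a.
\end{equation}

If $\tau$ has at least two cycles, each of its traces has weight below $\nu$. Let $\Lambda(t_\tau)$ be their product in $\Pp$. Then \eqref{lift} holds by (1).

If $\tau$ is a $\nu$-cycle, we must show that the right side of \eqref{lift} is the same for all $\nu$ edges $(a,b)$ of the cycle. For two disjoint edges $(a,b)$ and $(a',b')$, this is (2) applied to the trace with both $x_b$ and $x_{b'}$ deleted. Since $\nu\geq5$, any two edges of the cycle are joined by a chain of edges in which consecutive members are disjoint. This proves the claim.

Extend $\Lambda$ linearly. Let $\rho\neq0$ be the multilinear element of $I$ given by Lemma \ref{nu}. It is a sum of products of at least two generators. Expanding the generators in traces gives an element $\tilde\rho=\sum k(\tau)t_\tau$ of the kernel of $\T\to\A$. No $\nu$-cycle occurs in $\tilde\rho$, and $\Lambda(\tilde\rho)=\rho$.

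By Section \ref{sec:char}, $\tilde\rho$ is a combination of multilinear products $F(u_0,\dots,u_m)\,Q$, where $Q$ is a monomial in $\T$. If $\nu\leq m$ there are no such products. If $\nu=m+1$ the only one is $F(x_1,\dots,x_\nu)$, in which $\nu$-cycles occur. In both cases $\tilde\rho=0$.

Now let $\nu>m+1$. If $Q\neq1$, then $\Lambda(FQ)=0$, because $F$ has weight below $\nu$ and vanishes in $\A$. If $Q=1$, then some $u_i$ contains two consecutive letters $x_ax_b$. By \eqref{lift}, $\Lambda(F)$ is $\delta_{ab}$ applied to the polynomial \eqref{fund} with $x_b$ deleted from $u_i$. That polynomial vanishes in $\A$, so $\Lambda(F)=0$.

In every case $\rho=\Lambda(\tilde\rho)=0$. This contradiction proves Theorem \ref{nojacobi}. \qed

\begin{proof}[Proof of Lemma \ref{nu}]
The number $\nu$ does not depend on the choice of minimal homogeneous generators, and it is the same for $\A$ and $\A_0$. The generators of $\A_0$ have degree at least $2$. So a relation of degree at most $4$ would be a quadratic form vanishing on all Gram matrices of $r$ vectors in $\mathfrak{sl}(m,\C)$. These include all symmetric matrices of rank at most $2$. Matrices of rank $1$ span the symmetric matrices, so such a form is zero by polarization. Hence $\nu\geq5$.

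For the upper bound, let $\xi=\sum_{a=1}^{2m}\zeta_ax_a$, where the $\zeta_a$ are anticommuting variables. We use three known facts (see \cite{BPS,I}). The alternating invariants form the exterior algebra on $\tr\,\xi,\tr\,\xi^3,\dots,\tr\,\xi^{2m-1}$. The Amitsur--Levitzki identity says that $\xi^{2m}=0$. Lastly,
$$m\,\xi^{2m-1}=\sum_{k=1}^m\tr(\xi^{2k-1})\,\xi^{2m-2k}.$$
Multiplying this by $\xi x_{2m+1}$ and taking the trace gives
$$\sum_{k=1}^m\tr(\xi^{2k-1})\,\tr(\xi^{2m-2k+1}x_{2m+1})=0.$$
Take the coefficient of $\zeta_1\cdots\zeta_{2m}$ and lift each factor to $\Pp$. The result is an element of $I$ of degree $2m+1$. Products of one generator of degree $2m-1$ and one of degree $2$ arise only from $k=m$. They form the quadratic part of
$$\sum_{a=1}^{2m}\pm T_a\cdot\tr(x_ax_{2m+1}),$$
where $T_a$ is the alternating trace of the $2m-1$ matrices $x_b$ with $b\leq2m$ and $b\neq a$. The invariant $T_a$ is not in $\A_+^2$, for otherwise alternation would make $\tr\,\xi^{2m-1}$ decomposable in the exterior algebra. Neither is $\tr(x_ax_{2m+1})$, since $m\geq2$. The $T_a$ have distinct multidegrees. So this element of $I$ is non-zero, and $\nu\leq2m+1$.

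Weight is at least degree, so $I$ vanishes in weights below $\nu$. The degree $\nu$ part of $I$ is a non-zero polynomial representation of $\mathrm{GL}(r,\C)$ of degree $\nu$, and $\nu\leq g$. It therefore has a non-zero vector multilinear in $x_1,\dots,x_\nu$.
\end{proof}

\begin{commnt}
Theorem \ref{nojacobi} concerns minimal embeddings in large genus. We have not determined all pairs $(m,\Sigma)$ for which an extension exists, nor whether one exists on some larger affine space.
\end{commnt}

\end{document}
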